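\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{\textbf{Nonparametric Identification of the Heckman Model of Wages and Hours}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Heckman's (1974) model of wages and hours without linearity or normality. Hours depend on the wage offer, both equations are nonseparable, and offers are observed only for workers, so that no control function is available. We show that a continuous wage instrument with arbitrarily small support identifies every worker's wage and labor supply functions whenever the copula of the unobservables is real-analytic and lies outside the generalized odds-rate family. No variable that shifts participation alone is needed. The exception cannot be removed: identification can fail under independence and under every member of that family with strictly monotone dependence. Under a generic rank condition, the effect of the wage on hours has a closed form and can be estimated at the rate that would be optimal if all offers were observed.
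\end{abstract}

\noindent\textbf{JEL-codes:} C14, C24, C34, J22

\section{Introduction}

This paper studies a nonseparable sample selection model in which the censored selection variable responds to the outcome. The leading example is the model of Heckman (1974). A woman receives a wage offer, chooses her hours given that offer, and reveals the offer only if she works. The wage is therefore an endogenous regressor in the hours equation, and it is missing for a sample selected on hours. Heckman dealt with both problems by assuming linearity and normality. We ask whether the model is identified without these assumptions, using only the instrument that would be needed if every offer were observed: a variable that shifts wages and affects hours only through them.

The answer is yes, with one exception. Suppose that the copula of the wage and taste unobservables is real-analytic and is not of generalized odds-rate form, a family that includes proportional hazards, proportional odds and independence. Theorem \ref{t:main} shows that the individual wage and labor supply functions are then identified, whatever their shape and however short the support of the instrument. The researcher need not know that the copula is analytic, and the employment rate need not approach one. Conversely, every odds-rate copula with strictly monotone dependence admits observationally equivalent structures, and so does independence. In this model, dependence between the unobservables is a source of identification. We also give a closed form that does not use analyticity, sharp bounds on the distribution of wage offers, and a rate-optimal estimator.

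Our starting point is Fern\'andez-Val, van Vuuren and Vella (2024), hereafter FVV. They show that the conditional rank of hours corrects for selection when hours are monotone in a single unobservable. Utility maximization, however, carries the wage heterogeneity into the hours equation, as Fern\'andez-Val et al.\ (2020) point out. Hours then depend on two unobservables, and their rank is in general not a control function (Kasy, 2011). There are three differences between FVV and this paper. First, we allow this feedback from wages to hours. Second, we identify labor supply itself, whereas their hours equation is a reduced form. Third, we need a scalar wage unobservable and a wage instrument, which they do not, so neither model contains the other.

The paper also contributes to the literature on labor supply with missing wages, surveyed by Blundell et al.\ (2007b). Lee (1994) drops normality but keeps linearity. Das et al.\ (2003) allow unknown functions but keep additive errors. Arellano and Bonhomme (2017) and Fern\'andez-Val and Hong (2025) allow a nonseparable wage equation, but use a variable that shifts participation and do not recover the response of hours to the wage. Closest to our choice of instrument is D'Haultf{\oe}uille (2010). He assumes that selection is independent of the instrument given the outcome, which corresponds here to independent unobservables, and obtains identification under completeness. Wu and Xin (2024) recover offer distributions for a given or parametric selection function. We know of no earlier result that identifies Heckman's model with both equations nonparametric and nonseparable and the dependence unknown.

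Finally, our model is the triangular system of Chesher (2003), Imbens and Newey (2009), Torgovitsky (2015) and D'Haultf{\oe}uille and F\'evrier (2015), with the regressor missing whenever the outcome is censored. Those papers, and the extensions to censored outcomes by Altonji et al.\ (2012) and Chernozhukov et al.\ (2015), use the distribution of the regressor in the whole population. That distribution is not identified here. We replace it by a transport equation for the distribution among workers. The idea of reading structural derivatives from a linear system in derivatives of a density is due to Matzkin (2008, 2015); see also Berry and Haile (2018). Our main theorem covers the cases in which such a system is singular, and these include the normal model.

Section \ref{s:model} describes the model and Section \ref{s:id} gives the identification results. Section \ref{s:est} treats estimation and Section \ref{s:ex} works through examples.

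\section{Model}\label{s:model}

The model is
\begin{align}
Y^*&=g(X,U),\label{e:wage}\\
C&=\max\{h(Y^*,\eta),0\},\label{e:hours}
\end{align}
where $Y^*$ is the log wage offer, $C$ is hours, $X$ is an instrument, and $U$ and $\eta$ are scalar unobservables. We observe $C$ and $X$, and we observe $Y=Y^*$ only if $C>0$. The analysis is conditional on any other covariates. Subscripts denote partial derivatives, and smooth means infinitely differentiable. Let
\[
K(u,t):=P(\eta>t\mid U=u),\qquad \kappa(u,t):=-K_t(u,t)/K(u,t)
\]
be the conditional survival function and hazard of the taste for work.

\begin{assumption}[Structure]\label{a:model}
(a) $X$ is independent of $(U,\eta)$ and has a smooth positive density $f_X$ on a compact interval $\X=[\underline x,\bar x]$. (b) $g$ and $h$ are smooth, $g_u>0$, $h_t>0$, and $u\mapsto g(x,u)$ and $t\mapsto h(y,t)$ map $\R$ onto $\R$. (c) $g_x>0$. (d) $U$ has a smooth positive density $f_U$, and $K$ is smooth with $K_t<0$.
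\end{assumption}

We call $(g,h,f_U,K)$ a structure. Labor supply may bend backwards. The scales of $U$, $\eta$ and $Y^*$ are arbitrary, so any open interval may replace $\R$ as the range of each. We say that $K$ is analytic if it is real-analytic for some choice of scales. This is the case if the copula of $(U,\eta)$ is real-analytic on the open unit square.

Fixed costs of work (Cogan, 1981) are easily added. If people work when $h(Y^*,\eta)>\mu(Y^*)$ for an unknown smooth $\mu\ge0$, then $\mu$ is the lower boundary of the support of workers' hours, and the results apply to $h-\mu$.

\section{Identification of objects of interest}\label{s:id}

Let $V(y,x)$ and $T(y,c)$ be the inverse functions defined by $g(x,V)=y$ and $h(y,T)=c$. If all offers were observed, $V$ would be, up to scale, the control function of Imbens and Newey (2009).

\subsection{Local effects}

\begin{definition}[Local effects]
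The local wage effect and the local labor supply effect are
\[
a(y,x):=g_x(x,V(y,x)),\qquad b(y,c):=h_y(y,T(y,c)).
\]
A structure is identified if every structure that satisfies Assumption \ref{a:model} and gives the same distribution of the observables has the same $a$ on $\R\times\X$ and the same $b$ on $\R\times[0,\infty)$.
\end{definition}

These are individual effects and do not depend on the scales of the unobservables. The wage elasticity of a worker with $(Y,C)=(y,c)$ is $b(y,c)/c$, and her hours respond to the instrument at the rate $a(y,x)b(y,c)$. A selection equation with a single unobservable, as in FVV, requires this product not to depend on $y$.

The distribution of the observables given $X$ is described by
\[
S(y,c,x):=\partial_yP(Y\le y,\ C>c\mid X=x),\qquad c\ge0.
\]

\begin{lemma}[Transport equation]\label{l:transport}
Under Assumption \ref{a:model}, $S=f_U(V)\,V_y\,K(V,T)$, and
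\begin{equation}\label{e:transport}
S_x+(aS)_y+ab\,S_c=0\qquad\text{on }\R\times[0,\infty)\times\X.
\end{equation}
\end{lemma}

Proofs are in the Appendix. Equation \eqref{e:transport} counts the people with wage $y$ and hours above $c$. An increase in $x$ moves each of them by $a$ along the wage axis and by $ab$ along the hours axis. Nonworkers can join the count only by crossing the level $c$, where they are observed, so the missing offers do not appear. The equation has identifying power because $a$ does not depend on $c$ and $b$ does not depend on $x$.

The following family, studied by Dabrowska and Doksum (1988), is the exception to identification.

\begin{definition}[Odds-rate dependence]
$K$ is of odds-rate form if
\begin{equation}\label{e:odds}
K(u,t)=\{1+r\Lambda(t)/\varphi(u)\}^{-1/r}
\end{equation}
for a constant $r\ge0$, a smooth $\varphi>0$, and a smooth $\Lambda$ with $\Lambda'>0$ that maps $\R$ onto $(0,\infty)$. For $r=0$ this is read as $\exp\{-\Lambda(t)/\varphi(u)\}$.
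\end{definition}

The case $r=0$ is proportional hazards, $r=1$ is proportional odds, and a constant $\varphi$ is independence. We now state the main result.

\begin{theorem}[Identification of local effects]\label{t:main}
\leavevmode
\begin{itemize}
\item[(a)] If Assumption \ref{a:model} holds and $K$ is analytic and not of odds-rate form, then the structure is identified.
\item[(b)] Let $K$ be of odds-rate form, with $\varphi$ constant or $\varphi'$ nowhere zero. For every $f_U$ and $\X$ there are $g$ and $h$ such that Assumption \ref{a:model} holds and the structure is not identified.
\end{itemize}
In particular, an analytic $K$ with $\kappa_u>0$, $\kappa_u<0$ or $\kappa_u\equiv0$ gives identification for all $g$ and $h$ if and only if it is not of odds-rate form.
\end{theorem}

The proof of (a) rests on the following notion. Let $K$ be analytic and let $E:=\{u:\kappa_u(u,\cdot)\equiv0\}$. Call a real-analytic function $B$ a \emph{symmetry} if for each $u\notin E$ there is a number $A(u)$ with
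\begin{equation}\label{e:sym}
A(u)\,\kappa_u(u,t)+\partial_t\{B(t)\kappa(u,t)\}=0\quad\text{for all }t.
\end{equation}
This says that moving $u$ at speed $A$ and $t$ at speed $B$ leaves the hazard unchanged. Let $\N$ be the space of symmetries. The argument has three parts. First, at each wage, the discrepancy between two observationally equivalent structures is a symmetry. If $\N=\{0\}$, there is nothing more to prove. Second, two independent symmetries force the odds-rate form. Third, if there is just one, the discrepancy obeys a conservation law along the wage axis, and the conserved quantity must vanish in one tail of the wage distribution.

\begin{remark}[Support conditions]
When $\N=\{0\}$, the argument uses the data only near one wage. When $\dim\N=1$, the last step uses a tail of the observed wage distribution. It places no condition on the employment rate in that tail or on the length of $\X$. Unlike in Arellano and Bonhomme (2017), analyticity is not imposed on the competing structures.
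\end{remark}

The wage functions in Theorem \ref{t:main}(b) must be very special unless the unobservables are independent.

\begin{proposition}[Failure requires a special wage function]\label{p:special}
Let Assumption \ref{a:model} hold, let $K$ be analytic, and let $U$ and $\eta$ be dependent. If the structure is not identified, there is an open rectangle of values $(y,x)$ on which, for each $y$, the function $V_{yy}(y,\cdot)$ belongs to a family with at most four real parameters. This family is determined by $f_U$, $K$, $V(y,\cdot)$ and $V_y(y,\cdot)$.
\end{proposition}

The function $V_{yy}(y,\cdot)$ can be varied freely without changing $V(y,\cdot)$ or $V_y(y,\cdot)$, so this is a knife-edge restriction on $g$.

\subsection{A closed form}

Let $q(y,c,x):=S(y,c,x)f_X(x)$. Fix a wage $y$, interior instrument values $x_1,\dots,x_J$ and hours $c_1,\dots,c_L>0$. Consider the $JL$ linear equations
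\begin{equation}\label{e:system}
q_y+\alpha_jq_x+\gamma_jq+b_lq_c=0\quad\text{at }(y,c_l,x_j)
\end{equation}
in the $2J+L$ unknowns $\alpha_j$, $\gamma_j$ and $b_l$. A constant factor in $q$ cancels, so a sample of workers suffices to form this system.

\begin{assumption}[Rank]\label{a:rank}
The coefficient matrix of \eqref{e:system} has full column rank.
\end{assumption}

\begin{theorem}[Closed form]\label{t:closed}
Let Assumption \ref{a:model} hold.
(a) Under Assumption \ref{a:rank}, the system \eqref{e:system} has a unique solution. It satisfies $a(y,x_j)=1/\alpha_j$ and $b(y,c_l)=b_l$, and for every $c\ge0$,
\[
b(y,c)=-\frac{q_y+\alpha_1q_x+\gamma_1q}{q_c}\,(y,c,x_1).
\]
Moreover, $a(y,x)$ is identified at every $x$ for which $q_x/q$ is not constant in $c$.
(b) If $K$ is analytic and $\N=\{0\}$, then for every $y$ and $c_1>0$ the remaining points can be chosen, with $J\le3$, so that Assumption \ref{a:rank} holds.
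\end{theorem}

Part (a) applies to any smooth $K$, and its assumption concerns observables only. With $J=2$ and $L=4$, it says that the $4\times4$ matrix formed by $(K_u/K_t,\,K/K_t)$ at the eight points $(V(y,x_j),T(y,c_l))$ is nonsingular. These entries can be perturbed independently, so the assumption holds for generic $K$.

\subsection{Global effects and bounds}

Integrating the local effects gives counterfactuals. We use the reservation wage property, $b(y,0)\ge0$ for all $y$, which can be checked once $b$ is identified.

\begin{corollary}[Counterfactuals and wage offers]\label{c:global}
Let the structure be identified and let $b(y,0)\ge0$ for all $y$.
(a) For each worker, $(Y,C,X)$ identifies the wage function $x\mapsto g(x,U)$ on $\X$ and the labor supply function $y\mapsto\max\{h(y,\eta),0\}$ on $\R$.
(b) The identified set of $P(Y^*\le y\mid X=x)$ is the open interval $(\pi_1,\pi_1+\pi_0)$, where
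\[
\pi_1=P\{Y\le g(\bar x,V(y,x)),\ C>0\mid X=\bar x\},\qquad\pi_0=P(C=0\mid X=\bar x).
\]
\end{corollary}

Part (a) includes each worker's reservation wage. It also gives the offers of those nonworkers who would work at $\bar x$, in the sense that their distribution is identified. Part (b) carries the worst-case bounds of Manski (1994) and Blundell et al.\ (2007a) from $\bar x$ to every other value of the instrument. Only people who work at no value of the instrument are left undetermined.

FVV are concerned with the effects of covariates that enter both equations. Such effects are also identified here.

\begin{corollary}[Covariates in both equations]\label{c:cov}
Let $Y^*=g(X,Z,U)$ and $C=\max\{h(Y^*,Z,\eta),0\}$, where $(X,Z)$ has a positive density on a rectangle and is independent of $(U,\eta)$. Let $g$ and $h$ be smooth and satisfy Assumption \ref{a:model} for each $z$. If $K$ is analytic and not of odds-rate form, then $g_z(x,z,V(y,x,z))$ and $h_z(y,z,T(y,c,z))$, $c\ge0$, are identified.
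\end{corollary}

\section{Estimation}\label{s:est}

We estimate $b(y,c_1)$ from a random sample of size $n$ by solving a sample version of \eqref{e:system} and averaging over the instrument. Averaging to remove a dimension from the rate is the partial mean device of Newey (1994), used in related models by Chiappori et al.\ (2015) and Sunada (2026).

\begin{condition}[Smoothness and rank]\label{c:class}
Fix $s\ge2$ and $R,\sigma,v_0>0$. The class $\mathcal P$ consists of the structures and densities $f_X$ that satisfy Assumption \ref{a:model} and the following. (a) On a fixed bounded open box containing the points $(y,c_l,x_j+v)$, $|v|\le v_0$, the H\"older norm of order $s$ of $q$ is at most $R$. (b) For $|v|\le v_0$, the smallest singular value of the coefficient matrix of \eqref{e:system} at these points is at least $\sigma$.
\end{condition}

\subsection{Step 1: Estimation of $q$}

Let $\mathsf k$ be a smooth kernel on $[-1,1]$ of order greater than $s$. Let $\delta=n^{-1/(2s+1)}$ and $\mathsf k_\delta=\mathsf k(\cdot/\delta)/\delta$. With sums over workers, set
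\begin{align*}
\hat q(y,c,x)&=n^{-1}\textstyle\sum_i1\{C_i>c\}\,\mathsf k_\delta(Y_i-y)\,\mathsf k_\delta(X_i-x),\\
\hat q_c(y,c,x)&=-n^{-1}\textstyle\sum_i\mathsf k_\delta(C_i-c)\,\mathsf k_\delta(Y_i-y)\,\mathsf k_\delta(X_i-x),
\end{align*}
and obtain $\hat q_y$ and $\hat q_x$ by differentiating $\hat q$. Let $\xi(v)$ list the values of $(q,q_y,q_x,q_c)$ at the points $(y,c_l,x_j+v)$, and let $\hat\xi(v)$ be its estimator.

\subsection{Step 2: Estimation of the local effect}

For a vector $\xi$, let $\Theta(\xi)$ be the $b_1$-component of the least squares solution of \eqref{e:system}, multiplied by a smooth cutoff. The cutoff equals one when the entries of $\xi$ are bounded by $R$ and the smallest singular value is at least $\sigma$. It has compact support inside the set where the matrix has full rank. The estimator is
\[
\hat b=\frac1{2v_0}\int_{-v_0}^{v_0}\Theta(\hat\xi(v))\,dv.
\]

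\subsection{Asymptotic theory}

\begin{theorem}[Minimax rate]\label{t:rate}
Under Condition \ref{c:class},
\[
\sup_{\mathcal P}\mathbb E|\hat b-b(y,c_1)|=O\big(n^{-(s-1)/(2s+1)}\big).
\]
If some member of $\mathcal P$ satisfies Condition \ref{c:class} with strict inequalities, no estimator has a faster rate, even if $g$, $f_U$ and $K$ are known and all wage offers are observed.
\end{theorem}

This is the usual rate for the derivative of a regression on one variable. Under the rank condition, neither the endogeneity of the wage nor its absence for nonworkers slows it down.

\section{Examples}\label{s:ex}

\paragraph{Normal copula.} Let $U$ and $\eta$ be standard normal with correlation $\varrho\ne0$. Under \eqref{e:odds}, the functions $1/\kappa(u,\cdot)=(\varphi(u)+r\Lambda)/\Lambda'$ span a space of dimension at most two. Here they are, up to scale, the translates of the Mills ratio. A smooth function whose translates span a finite-dimensional space solves a linear differential equation with constant coefficients, and the Mills ratio grows too fast at $-\infty$ to do so. Theorem \ref{t:main}(a) therefore gives identification for all $g$ and $h$. There is a symmetry, $(A,B)=(1,\varrho)$, so Assumption \ref{a:rank} fails.

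If $g$ is also linear, as in Heckman (1974), the tails are not needed. Equation \eqref{e:special} in the Appendix reduces to $\theta'(y)=\theta(y)\{V_y-\theta(y)\}V(y,x)$, where $\theta$ measures the discrepancy between two structures and $V_y-\theta>0$. As $V$ varies with $x$, this forces $\theta=0$. The linear normal model is thus identified among all nonparametric structures from any interval of wages.

\paragraph{No symmetry.} Let $K(u,t)=\exp(-t-ut^2)$ for $u,t>0$. By \eqref{e:sym}, a symmetry has the form $(\beta_1t^2+\beta_2)/(1+2ut)$ for every $u$. A nonzero function of this form for two values of $u$ has no pole. It is then proportional to $t-1/(2u)$ for both values, which is impossible. Hence $\N=\{0\}$, and Theorems \ref{t:closed} and \ref{t:rate} apply.

\paragraph{Frank copula.} With uniform margins and parameter $\lambda\neq0$, the Frank copula satisfies \eqref{e:odds} with $r=1$ and $\varphi(u)=e^{\lambda u}$. By Theorem \ref{t:main}(b), identification fails for some $g$ and $h$. The construction gives two structures that generate the same data and whose wage effects differ everywhere by a factor close to two. By Proposition \ref{p:special}, identification holds unless $g$ satisfies a knife-edge restriction.

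\section{Conclusion}

Neither linearity, normality nor a participation instrument is needed to identify Heckman's model of wages and hours. Apart from the odds-rate family, a wage instrument suffices for every analytic copula, and it suffices for generic smooth copulas. Several questions remain. We have not classified the odds-rate copulas whose $\varphi$ has critical points, or the non-analytic copulas that fail the rank condition. Our rate result does not cover symmetric cases such as the normal. Discrete instruments and random fixed costs of work would require different arguments.

\appendix

\section{Proofs of Section \ref{s:id}}

Write $\ell:=\log K$, so that $\kappa=-\ell_t$. Equation \eqref{e:sym} says that $A\ell_u-B\kappa$ does not depend on $t$.

\subsection{Lemma \ref{l:transport}}

By independence and monotonicity,
\[
P(Y\le y,\,C>c\mid X=x)=\int_{-\infty}^{V(y,x)}f_U(u)\,K\{u,T(g(x,u),c)\}\,du.
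\]
Differentiating in $y$ gives the formula for $S$. Let $\D:=\partial_x+a\partial_y+ab\,\partial_c$. Since $a=-V_x/V_y$ and $b=-T_y/T_c$, we have $\D V=\D T=0$. Differentiating $V_x+aV_y=0$ in $y$ gives $\D V_y=-a_yV_y$. Hence $\D S=-a_yS$, which is \eqref{e:transport}. \qed

\subsection{An auxiliary lemma}

Part (ii) below is a version of Lie's classification of algebras of vector fields on the line. We prove it directly.

\begin{lemma}[Symmetries]\label{l:sym}
Let $K$ be analytic and let $U$ and $\eta$ be dependent.
(i) $E$ has no accumulation point, and $\N$ is a linear space of dimension at most two. The function $A$ in \eqref{e:sym} is unique, linear in $B$ and analytic off $E$. If $B$ is analytic and \eqref{e:sym} can be solved for all $u\notin E$ in some interval, then $B\in\N$.
(ii) If $A$ vanishes on an interval for some nonzero $B\in\N$, or if $\dim\N=2$, then $K$ is of odds-rate form.
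\end{lemma}

\begin{proof}
(i) By dependence, $\kappa_u(\cdot,t)$ is a nonzero analytic function for some $t$, and $E$ is contained in its zero set. For $u\notin E$, equation \eqref{e:sym} can be solved if and only if
\[
\kappa_u(u,t)\,(B\kappa)_t(u,t')-\kappa_u(u,t')\,(B\kappa)_t(u,t)=0\quad\text{for all }t,t'.
\]
The left side is linear in $B$ and analytic in $u$, so it vanishes for all $u$ if it does so on an interval. The solution is $A=-(B\kappa)_t/\kappa_u$ at any $t$ with $\kappa_u(u,t)\neq0$. Finally, for each $u\notin E$ it exists exactly when $B$ lies in the two-dimensional space
\begin{equation}\label{e:Nu}
\N_u:=\operatorname{span}\{\ell_u(u,\cdot)/\kappa(u,\cdot),\ 1/\kappa(u,\cdot)\}.
\end{equation}

(ii) If $A$ vanishes on an interval, then $(B\kappa)_t=0$ on an open set, and hence everywhere. Thus $\kappa(u,t)$ is a function of $u$ divided by $B(t)$, which gives \eqref{e:odds} with $r=0$.

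Suppose that this does not happen and that $\dim\N=2$. Fix $u_0\notin E$ and choose a basis $B_1,B_2$ with $A_1(u_0)=0$. Then $B_1\kappa(u_0,\cdot)$ is constant. Measure $\eta$ on the scale $s=-\ell(u_0,t)\in(0,\infty)$. Equation \eqref{e:sym} keeps its form when $\kappa$ is divided, and $B$ multiplied, by $ds/dt$. We may therefore assume that $\kappa(u_0,\cdot)=1$, that $B_1=1$, and that $B_2$ is not constant.

Let $H:=1/\kappa$, and take an interval of $u$ outside $E$ on which $A_1\ne0$. Eliminating $\kappa_u$ between the two equations \eqref{e:sym} shows that $\{B_2(s)-A_2(u)/A_1(u)\}\kappa(u,s)$ does not depend on $s$. It is nonzero because $B_2$ is not constant. Hence
\[
H(u,s)=\beta_1(u)+\beta_2(u)B_2(s),\qquad\beta_2\ne0,
\]
on that interval. The equation for $B_1$ reads $A_1H_u+H_s=0$, that is,
\[
B_2'=k_0+k_1B_2,\qquad k_0=-A_1\beta_1'/\beta_2,\quad k_1=-A_1\beta_2'/\beta_2.
\]
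Since $1$ and $B_2$ are linearly independent, $k_0$ and $k_1$ do not depend on $u$. It follows that $H_s-k_1H=k_0\beta_2-k_1\beta_1$, and the right side has zero derivative in $u$. By analyticity, $H_s-k_1H$ is constant on $\R\times(0,\infty)$. At $u_0$ it equals $-k_1$. Therefore
\[
H(u,s)=1+\beta(u)e^{k_1s},
\]
where $k_1\ne0$ and $\beta\not\equiv0$ because $H_s=\beta_2B_2'\not\equiv0$.

If $k_1>0$, then $H>0$ forces $\beta\ge0$. Where $\beta>0$ we get $\int_0^\infty\kappa\,ds<\infty$, which contradicts $K(u,\infty)=0$. Hence $k_1=-r<0$. Positivity of $H$ and integrability of $\kappa$ at $s=0$ give $\varphi:=1+\beta>0$. Integrating $\kappa$ yields $K=\{1+(e^{rs}-1)/\varphi\}^{-1/r}$, which is \eqref{e:odds}.
\end{proof}

\subsection{Theorem \ref{t:main}(a)}\label{s:proofa}

Since $K$ is not of odds-rate form, $U$ and $\eta$ are dependent. Let tildes denote a second structure with the same $S$.

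\emph{Step 1: the discrepancy is a symmetry.} Define
\[
A:=(1-a/\tilde a)V_y,\qquad B:=(\tilde b-b)T_c,
\]
so that $\tilde\D V=\tilde aA$ and $\tilde\D T=\tilde aB$. By Lemma \ref{l:transport} for the second structure, $\tilde\D\log S=-\tilde a_y$. Neither this nor $\tilde\D\log\{f_U(V)V_y\}$ depends on $c$. Hence neither does
\[
\tilde\D\log K(V,T)=\tilde a\,\{A\,\ell_u(V,T)-B\,\kappa(V,T)\}.
\]
Fix $y$. Since $V_x<0$ and $T_c>0$, we may regard $A$ as a function of $u\in V(y,\X)$ and $B$ as a function of $t\ge T(y,0)$. Then $A(u)\ell_u(u,t)-B(t)\kappa(u,t)$ depends only on $u$. Solving for $B$ at one value of $u$ shows that $B$ extends analytically to $\R$. The identity then holds for all $t$, which gives \eqref{e:sym} on $V(y,\X)$. By Lemma \ref{l:sym}(i), $B\in\N$. In terms of a basis $B_j$ of $\N$ with associated functions $A_j$,
\begin{equation}\label{e:theta}
B=\textstyle\sum_j\theta_j(y)B_j(T),\qquad A=\sum_j\theta_j(y)A_j(V)\quad\text{if }V\notin E.
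\end{equation}
The $\theta_j$ are smooth, because locally in $y$ they solve a fixed nonsingular linear system in the values of $B$ at finitely many points $t$.

If all the $\theta_j$ vanish identically, then $\tilde b=b$ and, by continuity, $\tilde a=a$. This settles the case $\N=\{0\}$. By Lemma \ref{l:sym}(ii), the only other case is $\dim\N=1$, with $A_1$ vanishing on no interval. Write $\theta=\theta_1$.

\emph{Step 2: a conservation law.} Call an open interval $I$ regular if $A_1$ extends to a smooth function without zeros on $I$. By continuity, \eqref{e:sym} and \eqref{e:theta} hold throughout a regular interval. On such an interval, $A_1\ell_u-B_1\kappa$ depends only on $u$, so there is a function $k(u)>0$ with $A_1k'/k=A_1\ell_u-B_1\kappa$. Then $G:=K/k$ satisfies
\begin{equation}\label{e:G}
A_1G_u+B_1G_t=0\quad\text{on }I\times\R.
\end{equation}
Let $p:=f_Uk$ and $w(y,x):=p(V)V_y$. Where $V\in I$ we have $S=w\,G(V,T)$. Both $\D$ and $\tilde\D$ annihilate $G(V,T)$, the latter by \eqref{e:theta} and \eqref{e:G}. Lemma \ref{l:transport}, applied to each structure, therefore gives
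\[
w_x+(aw)_y=0\qquad\text{and}\qquad w_x+(\tilde aw)_y=0.
\]
For each $x$, the set $\{y:V(y,x)\in I\}$ is an interval. Subtracting the two equations shows that on this interval
\begin{equation}\label{e:conserve}
(\tilde a-a)\,w=\tilde a\,\theta(y)\,A_1(V)\,p(V)=m(x)
\end{equation}
for a continuous function $m$.

\emph{Step 3: $\theta$ vanishes everywhere or nowhere.} Suppose that $\theta(y_1)=0$. Choose $x$ such that $V(y_1,x)\notin E$ and $A_1(V(y_1,x))\ne0$. This point lies in a regular interval, and \eqref{e:conserve} gives $m(x)=0$. Hence $\theta=0$ near $y_1$. The zero set of $\theta$ is thus both open and closed.

\emph{Step 4: $\theta$ must vanish.} Suppose that $\theta$ has no zero. For each $y$, the function $A/\theta(y)$ extends $A_1$ smoothly to the interior of $V(y,\X)$, and these intervals cover $\R$. Let $I$ be a connected component of $\{A_1\ne0\}$. It is regular, and $m$ in \eqref{e:conserve} has no zero.

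If $u^*$ is a finite endpoint of $I$, then $A_1(u^*)=0$. Fix $x$ and let $y\to g(x,u^*)$ in \eqref{e:conserve}. This shows that $p(u)\ge\text{const}/|u-u^*|$ near $u^*$. Thus $p$ is not integrable at a finite endpoint of $I$.

Now fix $t$ with $B_1(t)\ne0$. By \eqref{e:G} and $G_t<0$, the positive function $G(\cdot,t)$ is monotone on $I$. It is therefore bounded away from zero near one endpoint. Since $\int_Ip\,G(\cdot,t)\,du=\int_If_UK(\cdot,t)\,du\le1$, the function $p$ is integrable at that endpoint, which must be infinite. Say it is $+\infty$; the other case is symmetric. Let $W(u):=\int_u^\infty p$.

Put $u_v(x):=V(\tilde g(x,v),x)$. This is continuous in $x$ and increases to $\infty$ with $v$, so it does so uniformly on $\X$. For large $v$ it lies in $I$, and
\[
\frac{d}{dx}W(u_v(x))=-p(V)(V_x+\tilde aV_y)=-(\tilde a-a)w=-m(x).
\]
Hence $\int_\X m=W(u_v(\underline x))-W(u_v(\bar x))\to0$ as $v\to\infty$. This is impossible, because $m$ is continuous and has no zero. Therefore $\theta\equiv0$. \qed

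\subsection{Theorem \ref{t:main}(b)}

\subsubsection*{Constant $\varphi$}

Take $U$ and $\eta$ uniform on $(0,1)$ and rescale $\X$ to $[0,1/2]$, so that $S=V_y(1-T)$. Let $F$ be the logistic distribution function, let $V=F(y)-xF(y)\{1-F(y)\}$, and let $h$ be arbitrary. Choose a nonzero smooth $\psi$ with compact support and $\int\psi F'=\int\psi FF'=0$. Then $\int\psi V_y\,dy=0$ for all $x$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$, and set
\[
\tilde V=V+\epsilon\int_{-\infty}^y\psi V_y\,dy',\qquad1-\tilde T=\frac{1-T}{1+\epsilon\psi(y)\chi(c)}.
\]
For small $\epsilon>0$ these functions define a structure with independent uniform unobservables, and $\tilde V_y(1-\tilde T)=S$ for $c\ge0$. If $\tilde a=a$, then $\tilde V$ is a function of $V$, and so is $\tilde V_y/V_y=1+\epsilon\psi(y)$. This would make $\psi$ constant. Hence $\tilde a\ne a$.

\subsubsection*{$\varphi'$ nowhere zero}

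Relabel $\eta$ as $\tau=\Lambda(\eta)$. Relabel $U$ as $v=\varphi(U)/r$ if $r>0$ and as $v=1/\varphi(U)$ if $r=0$. Then $v$ ranges over an open interval $I\subset(0,\infty)$, and we measure wages on the scale $I$ too. If $v$ decreases with $U$, the order of $I$ is reversed throughout, which changes nothing below. With $v(y,x)$ and $\tau(y,c)$ as inverse functions, $S=v_yM(v,\tau)$, where
\[
M(v,\tau)=p(v)(v+\tau)^{-1/r}\quad(r>0),\qquad M(v,\tau)=p(v)e^{-v\tau}\quad(r=0),
\]
for a smooth $p>0$. We construct $v(y,x)$ together with a competing inverse wage function $z(y,x)$.

\emph{Step 1: a scale function.} Choose a continuous $\nu>0$ on $I$ with $\nu\le\min\{1,\,1/y,\,y/2,\,p,\,y^4p/24\}$, and so small that $[y-\nu(y),y+\nu(y)]\subset I$ and $|(\log p)'|\le1/\nu(y)$ on this interval. Fix $y_0\in I$. There is a smooth $m$ with
\[
0<m\le\nu,\qquad|m'|\le1,\qquad(y-y_0)\,m'(y)\le0.
\]
For example, add up sufficiently small multiples of unimodal bump functions that peak at $y_0$ and whose supports exhaust $I$. Define $\omega(y,v)$ and $F(y,v)$ as follows.
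\begin{itemize}
\item If $r>0$, let $k=m^{-4r}$ and $Q'=k/2$. Set $\omega=m(y)^{-4}$ and define $F$ by $Q(F)=Q(y)+k(y)(v-y)$.
\item If $r=0$, set $\omega=e^{v/m(y)}$ and $F=v^2/y$.
\end{itemize}
Let $\Omega(y):=\omega(y,y)p(y)$. In both cases $\Omega\ge m^{-3}$, using $e^{y/m}\ge y^4/(24m^4)$ when $r=0$.

Consider the tube $|v-y|\le\epsilon\,m(y)^3$. As $\epsilon\to0$, uniformly over the tube and over $|\xi-y|\le3|v-y|$,
\begin{equation}\label{e:tube}
\frac{\omega(y,\xi)p(\xi)}{\Omega(y)}\to1,\qquad\frac{\Omega(\xi)}{\Omega(y)}\to1,\qquad F_v\to2,\qquad F_y\to-1.
\end{equation}
To see this, note that $p(\xi)/p(y)$ and $\xi/y$ are $1+O(\epsilon)$, and that $m(\xi)/m(y)=1+O(\epsilon m^2)$. For $r>0$ it follows that $F$ is well defined, with $|F-y|\le3|v-y|$. Also $F_v=2k(y)/k(F)$ and $F_y=\{2k'(y)(v-y)-k(y)\}/k(F)$, where $|k'/k|\le4r/m$. For $r=0$ we have $F_v=2v/y$ and $F_y=-v^2/y^2$, while $|\xi-y|/m$ and $|\xi/m(\xi)-y/m(y)|$ are $O(\epsilon m^2+\epsilon ym)=O(\epsilon)$.

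\emph{Step 2: the wage functions.} With $z=F(y,v)$, consider the differential equation
\begin{equation}\label{e:ode}
\omega(y,v)\,p(v)\,v_y=\Omega(z)\,z_y,\qquad\text{that is,}\qquad v_y=\frac{\Omega(F)F_y}{\omega p-\Omega(F)F_v}.
\end{equation}
By \eqref{e:tube}, for small $\epsilon$ the right side is smooth and close to one on the tube. Along a solution in the tube, define
\[
\Delta(y):=\int_y^z\Omega(\xi)\,d\xi-\int_y^v\omega(y,\xi)p(\xi)\,d\xi.
\]
By \eqref{e:tube}, $\Delta$ lies between one half and twice $\Omega(y)(v-y)$. By \eqref{e:ode}, $\Delta'=-\int_y^v\omega_y(y,\xi)p(\xi)\,d\xi$. Since $(y-y_0)\omega_y\ge0$, the function $|\Delta|$ does not increase as $y$ moves away from $y_0$. Hence
\[
|v-y|\le2|\Delta(y_0)|/\Omega(y)\le2|\Delta(y_0)|\,m(y)^3.
\]
A solution that starts close enough to $v(y_0)=y_0$ therefore stays in the tube and exists on all of $I$.

Let $v(\cdot,x)$ be such solutions, with initial value affine and nonconstant in $x$. Then $v_x\ne0$, and $z_x=F_vv_x$ has the same sign. We choose this sign so that Assumption \ref{a:model}(c) holds. Both $v(\cdot,x)$ and $z(\cdot,x)$ have positive derivative, and they map $I$ onto $I$ because they stay within $3\epsilon\nu(y)$ of $y$. The ratio of the two wage effects is
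\[
\tilde a/a=F_vv_y/z_y=F_v\,\Omega(z)/(\omega p),
\]
which is close to two.

\emph{Step 3: the labor supply functions.} Define
\begin{align*}
\tilde\tau&=k(y)(y+\tau)-Q(y),&\tilde M(z,\tilde\tau)&=\Omega(z)\{Q(z)+\tilde\tau\}^{-1/r}&&(r>0),\\
\tilde\tau&=\sqrt y\,\{\tau+1/m(y)\},&\tilde M(z,\tilde\tau)&=\Omega(z)\,e^{-\sqrt z\,\tilde\tau}&&(r=0).
\end{align*}
In the first case $Q(z)+\tilde\tau=k(y)(v+\tau)$. In the second, $\sqrt z\,\tilde\tau=v\tau+v/m(y)$. In both cases \eqref{e:ode} gives
\[
z_y\,\tilde M(z,\tilde\tau)=v_y\,M(v,\tau).
\]

It remains to make $\tilde M$ part of a probability distribution. Choose a smooth $\tau_0(z)$ so large that $\tilde M(z,\tau_0(z))$ is defined and has integral less than one. Take a smooth density $\tilde f(z)>\tilde M(z,\tau_0(z))$ on $I$. Given $z$, let the taste unobservable have density $-\tilde M_{\tilde\tau}/\tilde f$ multiplied by a smooth cutoff that rises from zero at $\tau_0(z)$ to one at $\tau_0(z)+1$. Distribute the remaining mass by translating a fixed smooth density that is positive exactly on $(-\infty,1)$ by $\tau_0(z)$. This distribution satisfies Assumption \ref{a:model}(d), and $\tilde f\tilde K=\tilde M$ for $\tilde\tau\ge\tau_0(z)+1$.

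Finally, define $h$ by $\tau(y,c)=\tau_1(y)e^c$, with $\tau_1$ smooth and so large that $\tilde\tau(y,0)\ge\tau_0(z(y,x))+1$ for all $x\in\X$. Define $\tilde h$ by $\tilde\tau(y,c)$, after adding $ce^{1/c}$ for $c<0$ so that its range is $\R$. The two structures satisfy Assumption \ref{a:model} and have the same $S$, but $\tilde a\ne a$.

The last sentence of the theorem follows because, under \eqref{e:odds}, $\kappa_u=-\varphi'\Lambda'/(\varphi+r\Lambda)^2$. \qed

\subsection{Proposition \ref{p:special}}

Step 1 of Section \ref{s:proofa} gives \eqref{e:theta}, with at most two terms. Let $\zeta_j:=A_j\,\partial_u\log(f_UK)-B_j\kappa$, which depends only on $u$, and let $\zeta:=\sum_j\theta_j(y)\zeta_j(V)$. Where $V\notin E$, the identity $\tilde\D\log S=-\tilde a_y$ reads $\tilde a\zeta+\tilde\D\log V_y=-\tilde a_y$. Substituting $\tilde a=-V_x/(V_y-A)$ and rearranging gives
\begin{equation}\label{e:special}
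A\,V_{yy}=V_yA_y+(V_y-A)\,(\zeta V_y+A\,V_{xy}/V_x),
\end{equation}
where $A_y=\sum_j\{\theta_j'A_j(V)+\theta_jA_j'(V)V_y\}$. If $\tilde a=a$ everywhere, then $\tilde b=b$ by \eqref{e:transport}. So if the structure is not identified, there is a rectangle on which $A\ne0$ and $V\notin E$. Dividing \eqref{e:special} by $A$ expresses $V_{yy}(y,\cdot)$ in terms of the stated functions and the numbers $\theta_j(y)$ and $\theta_j'(y)$. \qed

\subsection{Theorem \ref{t:closed}}

(a) Multiplying \eqref{e:transport} by $f_X/a$ gives
\[
q_y+\alpha q_x+\gamma q+bq_c=0,\qquad\alpha=1/a,\quad\gamma=(a_y-f_X'/f_X)/a,
\]
where $\alpha$ and $\gamma$ do not depend on $c$. Thus the true values solve \eqref{e:system}, and the solution is unique by Assumption \ref{a:rank}. The formula for $b$ follows because $q_c<0$. Given $b(y,\cdot)$, the same equation determines $\alpha(y,x)$ whenever $q_x(y,\cdot,x)$ and $q(y,\cdot,x)$ are linearly independent.

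(b) By Lemma \ref{l:sym}(i), no nonzero function lies in $\N_u$ for all $u\notin E$ in the interior of $V(y,\X)$. These spaces have dimension two, so at most three of them, say at $u_j=V(y,x_j)$, already have trivial intersection.

Consider a solution $(\alpha_j,\gamma_j,b(c))$ of the homogeneous version of \eqref{e:system} at all $c>0$. Dividing by $q$ shows that $\alpha_jV_x\ell_u(u_j,T)-b(c)T_c\,\kappa(u_j,T)$ is constant in $c$. Hence $b(c)T_c$, as a function of $t$, extends to an element of every $\N_{u_j}$, and so it vanishes. As $\ell_u(u_j,\cdot)$ is not constant on any interval, $\alpha_j=0$, and then $\gamma_j=0$.

For any finite set of values of $c$, a homogeneous solution is determined by $(\alpha_j,\gamma_j)_{j\le J}$. These vectors form a subspace of $\R^{2J}$ that shrinks as values are added, and we have just shown that the intersection of all these subspaces is trivial. Finitely many values, including $c_1$, therefore suffice. \qed

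\subsection{Corollaries \ref{c:global} and \ref{c:cov}}

\emph{Corollary \ref{c:global}.} A worker's wage function solves $dy/dx=a(y,x)$. Her labor supply function solves $dc/dy=b(y,c)$ as long as $c>0$. Both solutions are unique given $(Y,C,X)$. Since $b(y,0)\ge0$, the function $T(\cdot,0)$ is nonincreasing, so the wages at which she works form an interval that is unbounded above. This proves (a).

Anyone who works at some $x$ works at $\bar x$. Thus $P\{U\le V(y,x)\}$ equals $\pi_1$ plus the probability that $U\le V(y,x)$ and the person does not work at $\bar x$. This probability lies in $(0,\pi_0)$. The function $S$ does not involve the density of $(U,\eta)$ on the open set $\{t<T(g(\bar x,u),0)\}$, which has mass $\pi_0$ and meets both sides of $u=V(y,x)$. Remove all but an arbitrarily small part of this mass with a smooth compactly supported cutoff, and put it back smoothly on the two sides in any proportion. This preserves Assumption \ref{a:model} and attains every value in the interval.

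\emph{Corollary \ref{c:cov}.} Denote the two effects by $e(y,x,z)$ and $d(y,c,z)$, and let $\mathcal E:=\partial_z+e\partial_y+(eb+d)\partial_c$. As in Lemma \ref{l:transport}, $\mathcal EV=\mathcal ET=0$ and $\mathcal ES=-e_yS$. An observationally equivalent structure has $\tilde b=b$, by Theorem \ref{t:main}(a) applied at each $z$. Hence
\[
\tilde{\mathcal E}V=(\tilde e-e)V_y=:A,\qquad\tilde{\mathcal E}T=(\tilde d-d)T_c=:B.
\]
Steps 1 to 3 of Section \ref{s:proofa} apply at each $z$, with $\mathcal E$ in place of $\D$ and without the factor $\tilde a$. The conservation law becomes $(\tilde e-e)w=\theta(y,z)A_1(V)p(V)=m(x,z)$.

Suppose that $\theta(\cdot,z_0)$ has no zero. Step 4 then provides $I$ and $W$. Fix $x$ and a short interval of $z$ containing $z_0$ on which $m(x,z)\ne0$. For large $v$, the derivative of $W(V(\tilde g(x,z,v),x,z))$ in $z$ is $-m(x,z)$, and this function tends to zero uniformly in $z$ as $v\to\infty$. This is a contradiction. Hence $A=B=0$. \qed

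\section{Proofs of Section \ref{s:est}}

Constants are uniform over $\mathcal P$.

\emph{Upper bound.} The function $\Theta$ has bounded first and second derivatives, and $\Theta(\xi(v))=b(y,c_1)$ for $|v|\le v_0$ by Theorem \ref{t:closed}. By Taylor's theorem,
\[
\hat b-b(y,c_1)=\frac1{2v_0}\int\nabla\Theta(\xi(v))^{\mathrm T}\{\hat\xi(v)-\xi(v)\}\,dv+O\Big(\int\|\hat\xi(v)-\xi(v)\|^2dv\Big).
\]
The functions $q$, $q_y$, $q_x$ and $q_c$ are H\"older of order $s-1$, so each entry of $\hat\xi(v)$ has bias $O(\delta^{s-1})$. Each entry is an average of terms that are $O(\delta^{-3})$ and vanish outside an event of probability $O(\delta^2)$, so its variance is $O(n^{-1}\delta^{-4})$. The remainder therefore has expectation $O(\delta^{2s-2}+\delta^{2s-3})$. This is $O(\delta^{s-1})$ because $s\ge2$.

The linear term has mean $O(\delta^{s-1})$. Integration over $v$ removes one factor $\delta^{-1}$. Up to a constant, the linear term is thus an average of independent terms that are $O(\delta^{-2})$. Each vanishes unless $|Y_i-y|\le\delta$, $C_i\ge\min_lc_l-\delta$ and $X_i$ is within $v_0+\delta$ of some $x_j$, an event of probability $O(\delta)$. Its variance is therefore $O(n^{-1}\delta^{-3})=O(\delta^{2s-2})$. Hence $\mathbb E|\hat b-b(y,c_1)|=O(\delta^{s-1})$.

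\emph{Lower bound.} Start from a member of $\mathcal P$ that satisfies Condition \ref{c:class} strictly. Keep $g$, $f_U$, $K$ and $f_X$ fixed, and replace $T$ by
\[
T_n(y',c)=T(y',c)+\epsilon\,\delta^s\,\psi\{(y'-y)/\delta\}\,\chi(c).
\]
Here $\psi$ and $\chi$ are smooth with compact support, $\psi(0)=0$, $\psi'(0)=1$, $\chi(c_1)=1$, and $\chi$ is supported in $(0,\infty)$. The H\"older norm of order $s$ of $T_n-T$ is $O(\epsilon)$, and so is that of the change in $q=f_Xf_U(V)V_yK(V,T)$ on the box. For small fixed $\epsilon$, the new structure therefore belongs to $\mathcal P$.

The perturbation changes $b(y,c_1)$ by $\epsilon\delta^{s-1}/T_c(y,c_1)$ in absolute value. It leaves the distribution of $(Y^*,C,X)$ on $\{C=0\}$ unchanged. On $\{C>0\}$ it multiplies the density by $1+O(\delta^s)$ on a set of probability $O(\delta)$, and leaves it unchanged elsewhere. The chi-squared divergence per observation is thus $O(\delta^{2s+1})=O(1/n)$, and the divergence between the two samples is bounded. By Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2), every estimator then has expected error at least a constant multiple of $\delta^{s-1}$ under one of the two structures. \qed

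\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Altonji, J., H. Ichimura and T. Otsu (2012). Estimating derivatives in nonseparable models with limited dependent variables. \emph{Econometrica} 80.
\item Arellano, M. and S. Bonhomme (2017). Quantile selection models with an application to understanding changes in wage inequality. \emph{Econometrica} 85.
\item Berry, S. and P. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. \emph{Econometrica} 86.
\item Blundell, R., A. Gosling, H. Ichimura and C. Meghir (2007a). Changes in the distribution of male and female wages accounting for employment composition using bounds. \emph{Econometrica} 75.
\item Blundell, R., T. MaCurdy and C. Meghir (2007b). Labor supply models: unobserved heterogeneity, nonparticipation and dynamics. \emph{Handbook of Econometrics} 6A.
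\item Chernozhukov, V., I. Fern\'andez-Val and A. Kowalski (2015). Quantile regression with censoring and endogeneity. \emph{Journal of Econometrics} 186.
\item Chesher, A. (2003). Identification in nonseparable models. \emph{Econometrica} 71.
\item Chiappori, P.-A., I. Komunjer and D. Kristensen (2015). Nonparametric identification and estimation of transformation models. \emph{Journal of Econometrics} 188.
\item Cogan, J. (1981). Fixed costs and labor supply. \emph{Econometrica} 49.
\item Dabrowska, D. and K. Doksum (1988). Estimation and testing in a two-sample generalized odds-rate model. \emph{Journal of the American Statistical Association} 83.
\item Das, M., W. Newey and F. Vella (2003). Nonparametric estimation of sample selection models. \emph{Review of Economic Studies} 70.
\item D'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. \emph{Journal of Econometrics} 154.
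\item D'Haultf{\oe}uille, X. and P. F\'evrier (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica} 83.
\item Fern\'andez-Val, I. and S. Hong (2025). A distribution regression approach to censored selection models. arXiv:2505.10814.
\item Fern\'andez-Val, I., A. van Vuuren and F. Vella (2024). Nonseparable sample selection models with censored selection rules. \emph{Journal of Econometrics} 240. arXiv:1801.08961.
\item Fern\'andez-Val, I., A. van Vuuren, F. Vella and F. Peracchi (2020). Hours worked and the U.S. distribution of real annual earnings 1976--2019. arXiv:2002.11211.
\item Heckman, J. (1974). Shadow prices, market wages, and labor supply. \emph{Econometrica} 42.
\item Imbens, G. and W. Newey (2009). Identification and estimation of triangular simultaneous equations models without additivity. \emph{Econometrica} 77.
\item Kasy, M. (2011). Identification in triangular systems using control functions. \emph{Econometric Theory} 27.
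\item Lee, L.-F. (1994). Semiparametric instrumental variable estimation of simultaneous equation sample selection models. \emph{Journal of Econometrics} 63.
\item Manski, C. (1994). The selection problem. In \emph{Advances in Econometrics, Sixth World Congress}. Cambridge University Press.
\item Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. \emph{Econometrica} 76.
\item Matzkin, R. (2015). Estimation of nonparametric models with simultaneity. \emph{Econometrica} 83.
\item Newey, W. (1994). Kernel estimation of partial means and a general variance estimator. \emph{Econometric Theory} 10.
\item Sunada, K. (2026). Closed-form estimation and uniform inference in additively separable triangular models with a nonseparable first stage. arXiv:2608.22605.
\item Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83.
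\item Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wu, F. and Y. Xin (2024). Estimating nonseparable selection models: a functional contraction approach. arXiv:2411.01799.
\end{list}

\end{document}
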